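\documentclass[journal,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\m}[1]{\boldsymbol{#1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\twon}[1]{\left\|#1\right\|_2}
\newcommand{\supn}[1]{\left\|#1\right\|_\infty}
\newcommand{\rown}[1]{\left\|#1\right\|_{2,\infty}}
\newcommand{\atomn}[1]{\left\|#1\right\|_{\cA}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{A Short Proof of Exact Joint Sparse Frequency Recovery via Positive Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang and Xie proved that atomic norm minimization recovers $K$ frequencies shared by $L$ signals from a small random subset of $N$ uniform samples, provided that the frequencies are about $4/N$ apart. Their proof rests on numerical bounds for an interpolation kernel and three of its derivatives, followed by several kinds of concentration inequalities. We give a short proof that uses none of these kernel bounds. We first construct a vector polynomial of constant norm whose values at the $K$ frequencies are orthonormal. Bessel's inequality then yields the dual certificate for full data. The certificate for compressive data follows by repeating a single sampling estimate. The separation condition is unchanged, and the result is somewhat stronger than the original: the phases may be arbitrary, and $CK\log(2K)\log(N/\delta)$ samples give success probability $1-\delta$ for every $L$.
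\end{abstract}

\section{Introduction}

Consider $L$ signals built from the same $K\geq1$ sinusoids. Their samples at the times $\m J=\{0,\dots,N-1\}$ are the columns of
\begin{equation}
\m Y^o=\sum_{k=1}^K c_k\,\m a(f_k)\m\phi_k,\qquad
\m a(f)=\big[e^{i2\pi jf}\big]_{j\in\m J}. \label{eq:model}
\end{equation}
The frequencies $f_k$ are distinct points of $\bT=\mathbb R/\bZ$, the weights $c_k$ are positive, and the phases $\m\phi_k\in\bC^{1\times L}$ are unit vectors. We are given the rows of $\m Y^o$ indexed by a set $\m\Omega\subset\m J$ of size $M$, and wish to find $\m Y^o$ and $\cT=\{f_1,\dots,f_K\}$. This is the joint sparse frequency recovery problem. One speaks of full data when $\m\Omega=\m J$ and of compressive data otherwise. In array processing, $\m\Omega$ lists the sensor positions, $L$ counts the snapshots, and $\cT$ encodes the directions of the sources.

For $L=1$ and full data, Cand\`es and Fernandez-Granda \cite{CFG} showed that a convex program recovers frequencies separated by about $4/N$. Tang \emph{et al.} \cite{Tang} extended this to random $\m\Omega$ and random phases. Yang and Xie \cite{YX} obtained both results for general $L$; see also the independent work of Li and Chi \cite{LC}. The principal guarantee of \cite{YX} is its Theorem~5, on compressive data, which builds on its Theorem~4, on full data. The proofs import the estimates of \cite{CFG,Tang} and adapt them to vector-valued polynomials.

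In this paper we prove both theorems from the beginning. The key object is a family of \emph{nonnegative} trigonometric polynomials $q_1,\dots,q_K$ with $q_k(f_l)=\delta_{kl}$ and $\sum_kq_k<1$ outside $\cT$. By the triangle inequality, $\sum_kq_k\m\phi_k$ is a dual certificate for every $L$ and all phases. Positivity also shortens the probabilistic argument, since the gap $1-\sum_kq_k$ absorbs the sampling errors everywhere on the circle.

We use the following notation. The symbol $\twon{\cdot}$ stands for the Euclidean norm of a vector and the spectral norm of a matrix, and $\rown{\m X}$ is the largest Euclidean norm of a row of $\m X$. The rows of $\m X$ indexed by $\m\Omega$ form $\m X_{\m\Omega}$. Inequalities between Hermitian matrices refer to the semidefinite order. The Gram matrix of column vectors $\m v_k$ is $[\m v_k^H\m v_l]$. For a function on $\bT$ we put $\supn F=\max_f\twon{F(f)}$. A trigonometric polynomial of degree at most $m$ is a combination of $e^{i2\pi jf}$, $|j|\leq m$. The constants $C,C_1,c$ are positive and absolute.

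Section~\ref{sec:main} states the results, and Section~\ref{sec:prior} compares the argument with earlier ones. Complete proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:end} concludes.

\section{Main Results}\label{sec:main}

\subsection{Preliminary: Two Classical Inequalities}

Besides elementary linear algebra and Fourier analysis, we use two general facts. The first is Bernstein's derivative inequality \cite{Zyg}: a trigonometric polynomial $F$ of degree at most $N$ satisfies
\begin{equation}
\supn{F'}\leq2\pi N\supn F. \label{eq:deriv}
\end{equation}
The vector-valued case follows from the scalar one by taking inner products with fixed unit vectors.

The second is a special case of Bernstein's tail inequality in Hilbert space \cite[Section~3]{Pin}. Let $\xi_1,\dots,\xi_b$ be independent copies of a random vector $\xi$, of any dimension, with $\twon\xi\leq\beta$ and $\bE\twon\xi^2\leq\beta$. Then, for $0<\epsilon\leq1$,
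\begin{equation}
\mathbb P\left(\Big\|\frac1b\sum_{t=1}^b\xi_t-\bE\xi\Big\|_2\geq\epsilon\right)
\leq2e^{-b\epsilon^2/(4\beta)}. \label{eq:tail}
\end{equation}

\subsection{Orthonormal Values at Separated Frequencies}

Let $\Delta_\cT$ be the least distance on $\bT$ between two points of $\cT$, with $\Delta_\cT=\infty$ if $K=1$. The following statement takes the place of the kernel analysis in \cite{CFG}.

\begin{thm}\label{thm:orth}
Let $n\geq1$ be an integer and let $\Delta_\cT\geq1/n$. There are an integer $m<1.9n$ and a polynomial $P(f)=\sum_{j=0}^m\m p_je^{i2\pi jf}$, with column vectors as coefficients, such that $\twon{P(f)}=1$ for all $f$ and $P(f_1),\dots,P(f_K)$ are orthonormal.
\end{thm}

\subsection{Frequency Recovery via Convex Relaxation}

An atomic decomposition of $\m Y\in\bC^{N\times L}$ is a finite representation of the form \eqref{eq:model}, with distinct frequencies, positive weights and unit phases. The atomic norm $\atomn{\m Y}$ is the infimum of the total weight over all such decompositions. The program studied in \cite{YX} is
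\begin{equation}
\min_{\m Y}\atomn{\m Y}\quad\text{subject to}\quad
\m Y_{\m\Omega}=\m Y^o_{\m\Omega}. \label{eq:anm}
\end{equation}
We say that \emph{recovery is exact} if $\m Y^o$ is the only solution of \eqref{eq:anm} and \eqref{eq:model} is, up to the order of its terms, the only atomic decomposition of $\m Y^o$ with total weight $\atomn{\m Y^o}$. The separation condition of \cite{YX}, which is meaningful for $N\geq5$, is
\begin{equation}
\Delta_\cT\geq\frac1n,\qquad n=\left\lfloor\frac{N-1}4\right\rfloor. \label{eq:sep}
\end{equation}

\begin{thm}\label{thm:full}
If \eqref{eq:sep} holds and $\m\Omega=\m J$, then recovery is exact.
\end{thm}

\begin{thm}\label{thm:comp}
There is an absolute constant $C$ with the following property. Fix any signal \eqref{eq:model} satisfying \eqref{eq:sep}, and let $0<\delta<1$. If $\m\Omega$ is a uniformly random $M$-element subset of $\m J$ and
\begin{equation}
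M\geq CK\log(2K)\log\frac N\delta, \label{eq:M}
\end{equation}
then recovery is exact with probability at least $1-\delta$.
\end{thm}

\subsection{Discussions}

Theorem~\ref{thm:full} is \cite[Theorem~4]{YX} without its hypothesis $N\geq257$. Theorem~\ref{thm:comp} implies \cite[Theorem~5]{YX}, which draws the same conclusion from \eqref{eq:sep} for independent centered random phases and
\begin{equation}
M\geq C'\max\left\{\log^2\frac{\sqrt LN}\delta,\;
K\log\frac K\delta\log\frac{\sqrt LN}\delta\right\}. \label{eq:old}
\end{equation}
Indeed, \eqref{eq:old} with $C'=2C$ implies \eqref{eq:M}. For $K=1$ use the first term of the maximum. For $K\geq2$ use the second term and $\log(2K)\leq2\log(K/\delta)$. As $\m\Omega$ is drawn independently of the signal, it remains only to condition on the phases.

The other theorems of \cite{YX} concern the atomic $\ell_0$ norm and the semidefinite form of \eqref{eq:anm}. They already have short proofs and are not needed here.

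\section{Connections to Prior Art}\label{sec:prior}

\subsection{Certificates for Full Data}

The certificate of \cite{CFG,YX} combines translates of the squared Fej\'er kernel and of its derivative. To verify it, one bounds sums of the kernel and its first three derivatives, estimates the inverse of a $2K\times2K$ system, proves concavity near $\cT$, and reaches the bound $0.99992$ away from $\cT$. Fernandez-Granda \cite{FG} refined these computations and obtained a smaller separation constant for large $N$; we do not recover that improvement. In our proof, the separation constant comes from the inequalities $\pi^2/24<4/9$ and $3/2+2/5<2$.

Several ingredients of our construction are borrowed. Interpolation with nonnegative basis polynomials goes back to Fej\'er \cite{Fej}. The sine window and its diagonal dominance are Ingham's \cite{Ing}. Cascades of unitary matrices and delays are the lossless systems of filter bank theory \cite{Vai}. Designing such a cascade through its Gram matrices is a technique from quantum query complexity \cite{BSS}. In particular, Belovs and Yolcu \cite{BY} reuse one small auxiliary vector to move toward a target in equal steps, as we do, and a related correction of Gram matrices is used in \cite{Exact} to make quantum algorithms exact. We are not aware of an earlier use of this technique for dual certificates in frequency recovery.

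\subsection{Certificates for Compressive Data}

The proofs in \cite{Tang,YX} repeat the interpolation with a random kernel. They combine the matrix Bernstein, Talagrand and Hoeffding inequalities to control derivatives of orders $0$ to $3$. The same route is followed in \cite{YTEX}, where uniformly distributed phases give a bound that improves with $L$. No such gain is possible for arbitrary phases, since the columns of $\m Y^o$ may coincide.

Our iteration is a form of the golfing scheme of Gross \cite{Gross}; see also \cite{CP}. The closest work is that of Poon, Keriven and Peyr\'e \cite{PKP}, who brought golfing to continuous dictionaries and thereby removed the random sign assumption for $L=1$. Their results cover noise and general measurements. In their Fourier example the samples follow a nonuniform law, and the logarithmic factors are somewhat better than in \eqref{eq:M}. Their argument relies on kernel bounds of the kind described above, and it tracks values far from $\cT$ and second derivatives near $\cT$ separately. Here each round needs just one bound in the supremum norm, all rounds are alike, and no matrix concentration inequality is used.

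\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:orth}}

We first make the values at $\cT$ nearly orthonormal, and then remove the error in equal steps.

\emph{Step 1: a window.} Put $\Lambda=\lceil3n/2\rceil$. Let $w(x)=\frac\pi{2\Lambda}\sin\frac{\pi x}\Lambda$ on $[0,\Lambda]$ and $w(x)=0$ elsewhere. Then
\[
\widehat w(u)=\int w(x)e^{i2\pi xu}\,dx
=e^{i\pi\Lambda u}\frac{\cos\pi\Lambda u}{1-4\Lambda^2u^2},
\]
and Poisson summation gives
\[
W(f):=\sum_{j=1}^{\Lambda-1}w(j)e^{i2\pi jf}=\sum_{\nu\in\bZ}\widehat w(f+\nu).
\]
Fix $k$. The real numbers $f_l-f_k+\nu$, with $1\leq l\leq K$ and $\nu\in\bZ$, include $0$ and are at least $1/n$ apart. The $p$th of them on either side of $0$ has $|u|\geq p/n$, so that $|\widehat w(u)|\leq1/(9p^2-1)\leq1/(8p^2)$. Since $\widehat w(0)=1$,
\[
|W(0)-1|+\sum_{l\neq k}|W(f_l-f_k)|\leq\frac{\pi^2}{24}<\frac49 .
\]
It follows that $\sum_{l\neq k}|W(f_l-f_k)|\leq\frac49W(0)$. Define
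\[
P_0(f)=\Big[\sqrt{w(j)/W(0)}\;e^{i2\pi(j-1)f}\Big]_{j=1}^{\Lambda-1}.
\]
This is a unit vector for every $f$, and it has degree $\Lambda-2$ in $e^{i2\pi f}$. The Gram matrix of the $P_0(f_k)$ is $\m I+\m E$, where $\m E$ is Hermitian with zero diagonal and $\sum_l|E_{kl}|\leq4/9$ for every $k$.

\emph{Step 2: removing $\m E$.} Put $r=\lceil2n/5\rceil$, $z_k=e^{i2\pi f_k}$ and $\m G_t=\m I+(1-t/r)\m E$ for $0\leq t\leq r$. Define a Hermitian matrix $\m H$ by
\[
H_{kk}=\frac5{18},\qquad
H_{kl}=\frac{E_{kl}}{r(1-\bar z_kz_l)}\quad(k\neq l).
\]
As $\sin\pi x\geq2x$ on $[0,\frac12]$, we have $|1-\bar z_kz_l|\geq4/n$. Hence $\sum_{l\neq k}|H_{kl}|\leq\frac49\cdot\frac n{4r}\leq\frac5{18}$, and Gershgorin's theorem gives
\[
\m 0\leq\m H\leq\tfrac59\m I\leq\m G_t .
\]

Let $t<r$, and suppose that $P_t$ has norm one everywhere and that the $P_t(f_k)$ have Gram matrix $\m G_t$. Choose $\m x_k\in\bC^K$ with Gram matrix $\m H$, and $\m y_k$ with Gram matrix $\m G_t-\m H$. Two families with the same Gram matrix differ by a unitary map. Thus, after padding $P_t$ or the $\m y_k$ with zeros, there is a unitary $\m U$ with $\m UP_t(f_k)=\left[\begin{smallmatrix}\m x_k\\ \m y_k\end{smallmatrix}\right]$ for all $k$. Set
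\[
P_{t+1}(f)=\begin{bmatrix}e^{i2\pi f}\m I_K&\m 0\\ \m 0&\m I\end{bmatrix}\m UP_t(f).
\]
The norm is still one, and the degree has grown by at most one. The new values are $\left[\begin{smallmatrix}z_k\m x_k\\ \m y_k\end{smallmatrix}\right]$, with Gram matrix
\[
\m G_t-\big[(1-\bar z_kz_l)H_{kl}\big]=\m G_t-\m E/r=\m G_{t+1}.
\]
Finally $\m G_r=\m I$, so we may take $P=P_r$ and $m=\Lambda-2+r<3n/2+2n/5=1.9n$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:full}}

From now on we shift $\m J$ and $\m\Omega$ by $-2n$. This multiplies $\m a(f)$ by a scalar of modulus one, which the phases absorb, so the recovery problem is unchanged. Now $\{-2n,\dots,2n\}\subset\m J\subset[-N,N]$. An \emph{$\m\Omega$-polynomial} is a function
\[
F(f)=\m a_{\m\Omega}^H(f)\m V=\sum_{j\in\m\Omega}\m V_je^{-i2\pi jf}
\]
with row vectors $\m V_j$ of any common length. The next criterion is standard \cite{CFG,Tang,YX}; we include its proof.

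\begin{lem}\label{lem:dual}
Recovery is exact if the vectors $\m a_{\m\Omega}(f_k)$ are linearly independent and some $\m\Omega$-polynomial $Q$ satisfies $Q(f_k)=\m\phi_k$ for all $k$ and $\twon{Q(f)}<1$ for $f\notin\cT$.
\end{lem}

\begin{proof}
Let $\m Y$ be feasible. It has an atomic decomposition $\sum_lc_l'\m a(f_l')\m\phi_l'$ of total weight $\atomn{\m Y}$, because the atoms $\m a(f)\m\phi$ have a compact convex hull and merging equal frequencies does not increase the weight. Write $Q=\m a_{\m\Omega}^H\m V$. Evaluating $\operatorname{tr}(\m V^H\m Y^o_{\m\Omega})=\operatorname{tr}(\m V^H\m Y_{\m\Omega})$ gives
\[
\atomn{\m Y^o}\leq\sum_kc_k
=\operatorname{Re}\sum_lc_l'\,\m\phi_l'Q^H(f_l')\leq\atomn{\m Y}.
\]
So $\m Y^o$ is optimal. If $\m Y$ is also optimal, equality forces every $f_l'$ into $\cT$. By linear independence, the decomposition is then \eqref{eq:model}.
\end{proof}

Put $s=\lceil n/40\rceil$ and $S=s+1$, and let
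\begin{equation}
\cK(f)=\frac1{S^2}\sum_{j,l=0}^{s}\cos2\pi(j-l)f
=\left(\frac{\sin\pi Sf}{S\sin\pi f}\right)^2 \label{eq:fejer}
\end{equation}
be the Fej\'er kernel. It has integral $1/S$, equals $1$ at $0$, and lies in $[0,1)$ elsewhere on $\bT$. With $P$ from Theorem~\ref{thm:orth}, define
\[
q_k(f)=\big|P^H(f_k)P(f)\big|^2\,\cK(f-f_k),\qquad q=\sum_{k=1}^Kq_k .
\]
These polynomials have degree at most $m+s$. This is at most $2n$, because $2n-m$ is an integer larger than $n/10$. Orthonormality and Bessel's inequality give
\begin{equation}
q_k\geq0,\quad q_k(f_l)=\delta_{kl},\quad q(f)\leq\max_k\cK(f-f_k). \label{eq:q}
\end{equation}
Hence $Q=\sum_kq_k\m\phi_k$ is a $\m J$-polynomial with $Q(f_k)=\m\phi_k$ and $\twon{Q(f)}\leq q(f)<1$ for $f\notin\cT$. The Vandermonde vectors $\m a(f_k)$ are independent since $K\leq n<N$. Lemma~\ref{lem:dual} completes the proof. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:comp}}

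We shall find an $\m\Omega$-polynomial that differs from $Q$ by at most $\frac23(1-q)$ at every point. Since $N\geq M\geq C$, we may assume $n\geq40$. Then $2s\leq n/10$, so $m+2s\leq2n$. Also $N\leq8n\leq320s$.

Let $g_k(f)=q_k(f)\sin2\pi s(f-f_k)$, and form the $\m J$-polynomial
\[
h=[q_1,\dots,q_K,g_1,\dots,g_K].
\]
Because $|g_k|\leq q_k$, every matrix $\m X$ with $2K$ rows satisfies
\begin{equation}
\twon{h(f)\m X}\leq2q(f)\rown{\m X}. \label{eq:h}
\end{equation}
For a $\m J$-polynomial $Z$, let $D(Z)$ be the matrix whose $2K$ rows are the values $Z(f_k)$ followed by the scaled derivatives $Z'(f_k)/(2\pi s)$. By \eqref{eq:q}, each $q_k$ has an extremum at each $f_l$, so $q_k'(f_l)=0$. Therefore $D(h\m X)=\m X$. In other words, $hD(Z)$ matches $Z$ and $Z'$ on $\cT$.

\begin{lem}\label{lem:interp}
There is $C_1\geq1$ such that every $\m J$-polynomial $Z$ satisfies $\rown{D(Z)}\leq C_1\supn Z$ and, for all $f$,
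\[
\twon{Z(f)-h(f)D(Z)}\leq C_1\supn Z\,(1-q(f)).
\]
\end{lem}

\begin{proof}
By \eqref{eq:deriv}, $\rown{D(Z)}\leq320\supn Z$. By \eqref{eq:h}, the remainder $R=Z-hD(Z)$ has $\supn R\leq641\supn Z$. Both $R$ and $R'$ vanish on $\cT$. If $d$ is the distance from $f$ to $\cT$, then Taylor's formula and two uses of \eqref{eq:deriv} give
\[
\twon{R(f)}\leq\min\{1,2\pi^2N^2d^2\}\supn R .
\]
In view of \eqref{eq:q} and $N\leq320s$, it remains to check that $1-\cK(x)\geq\frac1{12}\min\{1,s^2x^2\}$ for $|x|\leq\frac12$. If $S|x|\geq\frac34$, then $\cK(x)\leq(2Sx)^{-2}\leq\frac49$. Otherwise we use \eqref{eq:fejer} and the bound $|\sin\pi y|\geq|y|/2$ for $|y|\leq\frac34$:
\[
1-\cK(x)=\frac2{S^2}\sum_{j,l=0}^s\sin^2\pi(j-l)x\geq\frac{S^2-1}{12}x^2. \qedhere
\]
\end{proof}

All the probability in the proof is contained in the next lemma.

\begin{lem}\label{lem:golf}
Fix a matrix $\m X$ with $2K$ rows and $\rown{\m X}\leq1$. Under \eqref{eq:M}, with probability at least $1-\delta/2$ we can write
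\[
h\m X=F+h\m B+R,
\]
where $F$ is an $\m\Omega$-polynomial, $\m B$ is a matrix with $\twon{\m B}\leq\frac12$, and $\twon{R(f)}\leq\frac13(1-q(f))$ for all $f$.
\end{lem}

\begin{proof}
Put $\tau=\lceil\log_2(2K)\rceil$ and $b=\lfloor M/\tau\rfloor$. Draw $\tau$ batches of $b$ indices, all independent and uniform on $\m J$. Enlarge the set of drawn indices uniformly at random to size $M$. By symmetry the result is a uniform $M$-element subset, and we take it as $\m\Omega$.

Start with $\m X_0=\m X$. In round $t=1,\dots,\tau$, expand $h(f)\m X_{t-1}=\sum_{j\in\m J}\m A_je^{-i2\pi jf}$ and set
\[
F_t(f)=\frac Nb\sum_{j\text{ in batch }t}\m A_je^{-i2\pi jf},
\]
where repeated indices are counted with multiplicity. Split the error $Z_t=h\m X_{t-1}-F_t$ by putting $\m X_t=D(Z_t)$ and $R_t=Z_t-h\m X_t$. Summing over the rounds gives
\begin{equation}
h\m X=\sum_{t=1}^\tau F_t+h\m X_\tau+\sum_{t=1}^\tau R_t . \label{eq:sum}
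\end{equation}
Suppose that every round satisfies
\begin{equation}
\supn{Z_t}\leq\frac1{4C_1}\rown{\m X_{t-1}}. \label{eq:good}
\end{equation}
Then Lemma~\ref{lem:interp} gives $\rown{\m X_t}\leq4^{-t}$ and $\twon{R_t(f)}\leq4^{-t}(1-q(f))$. Since $\sum_t4^{-t}\leq\frac13$ and $\twon{\m X_\tau}\leq\sqrt{2K}\,4^{-\tau}\leq\frac12$, \eqref{eq:sum} is the required decomposition.

To bound the probability that \eqref{eq:good} fails, condition on the earlier batches. The case $\m X_{t-1}=\m 0$ is trivial, so by scaling let $\rown{\m X_{t-1}}=1$. We have $0\leq q\leq1$ and $\int q\leq K\int\cK\leq K/s$. Thus \eqref{eq:h} and Parseval's identity yield
\[
\twon{\m A_j}\leq\frac{2K}s,\qquad\sum_j\twon{\m A_j}^2\leq\frac{4K}s .
\]
For fixed $f$ and uniform $j$, the vector $\xi=N\m A_je^{-i2\pi jf}$ has mean $h(f)\m X_{t-1}$ and meets the hypotheses of \eqref{eq:tail} with $\beta=1280K$. Consequently,
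\[
\mathbb P\left(\twon{Z_t(f)}\geq\frac1{8C_1}\right)\leq2e^{-cb/K}.
\]
Apply this at $7N$ equally spaced points. Every $f$ is within $1/(14N)$ of one of them, so by \eqref{eq:deriv} the norm $\supn{Z_t}$ is at most twice the maximum over these points. Hence \eqref{eq:good} holds in all rounds except with probability at most $14N\tau e^{-cb/K}$. Here $\tau\leq N$, and \eqref{eq:M} gives $b\geq\frac C6K\log(N/\delta)$. The failure probability is therefore at most $\delta/2$ when $C$ is large enough.
\end{proof}

We now apply Lemma~\ref{lem:golf} twice: to $\m X=\m I_{2K}$, and to the matrix with rows $\m\phi_1,\dots,\m\phi_K,\m 0,\dots,\m 0$, for which $h\m X=Q$. By the union bound, with probability at least $1-\delta$ we have both decompositions
\[
h=F_h+h\m B_h+R_h,\qquad Q=F_Q+h\m B_Q+R_Q .
\]
The first lets us eliminate the middle term of the second. Put $\m\Gamma=(\m I-\m B_h)^{-1}\m B_Q$. Then $\twon{\m\Gamma}\leq1$ and $h\m B_Q=(F_h+R_h)\m\Gamma$. The $\m\Omega$-polynomial $\overline Q=F_Q+F_h\m\Gamma$ thus satisfies $Q-\overline Q=R_Q+R_h\m\Gamma$, whence
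\[
\twon{Q(f)-\overline Q(f)}\leq\tfrac23(1-q(f)).
\]
On $\cT$ we have $q=1$, so $\overline Q(f_k)=\m\phi_k$. Outside $\cT$ we have $q<1$, so
\[
\twon{\overline Q(f)}\leq q(f)+\tfrac23(1-q(f))<1 .
\]

Finally, $R_h$ vanishes on $\cT$, so $F_h(f_k)$ is the $k$th row of the invertible matrix $\m I-\m B_h$. These $K$ independent rows are the images of the $\m a_{\m\Omega}^H(f_k)$ under one linear map. The vectors $\m a_{\m\Omega}(f_k)$ are therefore independent, and Lemma~\ref{lem:dual} applies to $\overline Q$. \hfill$\square$

\section{Conclusion}\label{sec:end}

We gave a short proof of the atomic norm recovery guarantees of Yang and Xie under their separation condition. A sine window followed by a cascade of unitary maps and delays produces nonnegative interpolating polynomials whose sum is at most one. These settle the full data case directly, and they reduce the compressive case to one tail bound for an average of independent vectors. The argument needs no randomness in the phases, and its sample bound does not depend on the number of measurement vectors.

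\end{document}
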